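\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand{\Z}{\mathbf Z}
\newcommand{\I}{\mathbf I}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}

\title{Orbits of tuples in abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We count the automorphism orbits of $r$-tuples in a finite module over a discrete valuation ring. For every $r$, their number is an explicit polynomial with non-negative integer coefficients in the order of the residue field. When the orbit of each entry is prescribed, the number of orbits remains a polynomial for $r\leq 4$. This range is sharp: for $r\geq 5$ the number need not even be polynomial on residue classes.
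\end{abstract}
\maketitle

\section{Introduction}
Let $R$ be a discrete valuation ring with uniformizer $\pi$, valuation $v$, field of fractions $K$ and finite residue field $k$ of order $q$. A partition $\lambda$ with parts at most $N$, in which $h$ occurs $m_h$ times, determines the finite module
\begin{equation*}
M=M_\lambda=\bigoplus_{h=1}^N (R/\pi^hR)^{\oplus m_h}.
\end{equation*}
The automorphism group $G$ of $M$ acts diagonally on $M^r$. Taking $R=\Z_p$ gives tuples in a finite abelian $p$-group. Taking $R=k[[t]]$ gives tuples of vectors under the centralizer of a nilpotent matrix.

Dutta and Prasad \cite{DP} indexed the orbits in $M$ by a finite set $J_\lambda$ of order ideals, which does not depend on $R$. We write $M_I^*$ for the orbit indexed by $I$. For $\I=(I_1,\dotsc,I_r)\in J_\lambda^r$ we put
\begin{equation*}
M^*_\I=M^*_{I_1}\times\dotsb\times M^*_{I_r},\qquad n_\lambda(\I)=|G\backslash M^*_\I|.
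\end{equation*}
The main theorem of Anilkumar and Prasad \cite{AP} concerns $r=2$. It says that the cardinality of each orbit in $M^*_\I$ is a monic polynomial in $q$, and that the number of orbits of a given cardinality is a polynomial in $q$, with integer coefficients independent of $R$. They conjectured that the polynomial $|G\backslash M^2|$ has non-negative coefficients, and Anil Kumar \cite{AK} proved this. For general $r$, Calvert, Dutta and Prasad \cite{CDP} described the degeneration order on orbits in terms of heights, but did not count the orbits. In this paper we determine how far the results of \cite{AP} and \cite{AK} extend to longer tuples.

Positivity holds for every $r$. We find the cardinality of each orbit in $M^r$ (Theorem~\ref{thm:orbits}), and express the number $n_{\lambda,r}(q)$ of orbits as a sum of products of Gaussian binomial coefficients and powers of $q$ (Theorem~\ref{thm:positive}). The formula shows that the number of orbits of each given cardinality has non-negative coefficients too. Some values for triples appear in Table~\ref{tab}.

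\begin{table}[ht]
\begin{tabular}{|c|c|}
\hline
$(1)$ & $q^2+q+2$\\
\hline
$(2)$ & $q^4+q^3+2q^2+q+2$\\
$(1,1)$ & $2q^2+2q+3$\\
\hline
$(3)$ & $q^6+q^5+2q^4+q^3+2q^2+q+2$\\
$(2,1)$ & $2q^4+4q^3+7q^2+5q+4$\\
$(1,1,1)$ & $2q^2+2q+4$\\
\hline
\end{tabular}
\medskip
\caption{The polynomials $n_{\lambda,3}(q)$}\label{tab}
\end{table}

Prescribing the orbits of the entries changes the picture. Our main result (Theorem~\ref{thm:main}) is that \emph{the main theorem of \cite{AP} holds for $r$-tuples if and only if $r\leq 4$}. For $r=5$, integer combinations of the numbers $n_\lambda(\I)$ count the points of an arbitrary plane curve over $\Z$ outside five fixed lines, up to an elementary factor (Theorem~\ref{thm:curves}). Hence some $n_\lambda(\I)$, viewed as a function of $p$ for $R=\Z_p$, is not polynomial on residue classes.

Our starting point is the height sequence of \cite{CDP}, which is a complete invariant of an orbit by a criterion of Barker \cite{Barker}, based on work of Kaplansky and Mackey \cite{KM}. We regard it as a walk in the affine building of $GL_r(K)$. Counting such walks relative to one point at infinity is a standard technique (see Gaussent and Littelmann \cite{GL}); here $r$ points at infinity must be followed at once. The profiles of Section~\ref{sec:profiles} are a version of the valuation data used by Kamnitzer \cite{Kam} to stratify the affine Grassmannian. For $r=4$ they do not suffice, and the main work is to control one further invariant. The construction for $r=5$ uses von Staudt's idea of doing arithmetic with points and lines, which also underlies the non-polynomiality theorem of Belkale and Brosnan \cite{BB}.

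\section{Height sequences}
This section classifies the orbits in $M^r$ and finds their cardinalities. Let $e_1,\dotsc,e_r$ be the standard basis of $R^r\subset K^r$. Identify a tuple $(x_1,\dotsc,x_r)$ with the homomorphism $f:R^r\to M$ taking $e_j$ to $x_j$. Its \emph{height sequence} $V(f)$ consists of the lattices $V_h(f)=f^{-1}(\pi^hM)$, $h\geq 0$. We use Barker's criterion \cite[Proposition~3.2]{Barker} in the following form (see \cite[Sections~2 and~4]{CDP}).

\begin{theorem}\label{thm:barker}
Two tuples in $M^r$ lie in the same $G$-orbit if and only if their height sequences are equal.
\end{theorem}

By a \emph{chain} we mean a sequence of lattices $R^r=V_0\supset V_1\supset\dotsb$ such that $\pi V_h\subset V_{h+1}$ for all $h$, and $V_h=V_N$ for $h\geq N$. Every height sequence is a chain. For $1\leq h\leq N$ put
\begin{gather*}
U_h(V)=(V_{h-1}\cap\pi^{-1}V_{h+1})/V_h,\\
u_h=\dim_k U_h(V),\qquad d_h=\dim_k V_{h-1}/V_h,\qquad i_h=d_1+\dotsb+d_h.
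\end{gather*}
We call $(d,u)$ the \emph{type} of the chain. Note that
\begin{equation}\label{eq:tight}
u_h\leq d_h,\text{ with equality if and only if }\pi V_{h-1}\subset V_{h+1}.
\end{equation}
In particular $u_N=d_N$. The $u_h$ are the Ulm invariants of a valuated module, as in Richman and Walker \cite{RW}. For $r=1$, the inequalities in the next theorem are Kaplansky's description of Ulm sequences (see \cite[Section~6]{CDP}).

\begin{theorem}\label{thm:orbits}
Height sequences give a bijection from $G\backslash M^r$ onto the set of chains with $u_h\leq m_h$ for all $h$. An orbit whose chain has type $(d,u)$ has cardinality
\begin{equation*}
\alpha_{d,u}(q)=\prod_{h=1}^N q^{m_h(i_h-u_h)}\prod_{j=0}^{u_h-1}(q^{m_h}-q^j).
\end{equation*}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:barker}, it suffices to show that for any chain $V$, exactly $\alpha_{d,u}(q)$ maps $f$ have $V(f)=V$. Indeed, this number is non-zero precisely when $u_h\leq m_h$ for all $h$. Define
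\begin{align*}
H(M)&=\{f\in\Hom(R^r,M)\mid f(V_h)\subset\pi^hM\text{ for all }h\},\\
U_h(M)&=\{y\in\pi^{h-1}M\mid \pi y\in\pi^{h+1}M\}/\pi^hM.
\end{align*}
Each $f\in H(M)$ induces linear maps $U_h(f):U_h(V)\to U_h(M)$, so we have a homomorphism
\begin{equation}\label{eq:ulm}
H(M)\longrightarrow\prod_{h=1}^N\Hom_k(U_h(V),U_h(M)).
\end{equation}
All of this is additive in $M$.

Suppose that $M=R/\pi^lR$ with $l\leq N$. Since $\pi^{l-h}V_h\subset V_l$ for $h\leq l$, we have $H(M)=\Hom(R^r/V_l,M)$, which has $q^{i_l}$ elements. The space $U_h(M)$ is zero for $h\neq l$, and is the socle of $M$ for $h=l$. As $R/\pi^lR$ is self-injective, (\ref{eq:ulm}) is onto. For general $M$ it follows that (\ref{eq:ulm}) is onto, that $\dim U_h(M)=m_h$, and that $|H(M)|=q^{\sum m_hi_h}$.

We claim that $f\in H(M)$ has $V(f)=V$ if and only if every $U_h(f)$ is injective. Necessity is clear. If $V(f)\neq V$, take the largest $h$ for which some $y\in V_{h-1}-V_h$ has $f(y)\in\pi^hM$. Then $\pi y\in V_h$ and $f(\pi y)\in\pi^{h+1}M$, so $\pi y\in V_{h+1}$ by maximality. Thus $y$ gives a non-zero element of $\ker U_h(f)$, proving the claim.

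The proportion of injective maps in $\Hom_k(U_h(V),U_h(M))$ is $\prod_{j<u_h}(1-q^{j-m_h})$, and the formula follows.
\end{proof}

As in \cite{AP}, we treat cardinalities as formal polynomials: an orbit \emph{has cardinality $\beta(q)$} if the polynomials $\alpha_{d,u}$ and $\beta$ are equal.

\section{The number of orbits}
Chains can be counted one lattice at a time. Write $\qb ab$ for the Gaussian binomial coefficient in $q$, taken to be zero unless $0\leq b\leq a$. With $d_{N+1}=0$, put
\begin{equation*}
c_{d,u}(q)=\qb r{d_1}\prod_{h=1}^N q^{(d_h-u_h)(r-d_{h+1}-u_h)}\qb{d_h}{u_h}\qb{r-d_h}{r-d_{h+1}-u_h}.
\end{equation*}

\begin{theorem}\label{thm:positive}
For every $r$ and $\lambda$, the number of $G$-orbits in $M^r$ is
\begin{equation*}
n_{\lambda,r}(q)=\sum_{0\leq d_h\leq r}\ \sum_{0\leq u_h\leq m_h}c_{d,u}(q).
\end{equation*}
The terms with $\alpha_{d,u}=\beta$ count the orbits of cardinality $\beta(q)$. All these numbers are polynomials in $q$ with non-negative integer coefficients independent of $R$.
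\end{theorem}
\begin{proof}
We show that there are $c_{d,u}(q)$ chains of type $(d,u)$. There are $\qb r{d_1}$ choices for $V_1$. Given $V_{h-1}$ and $V_h$, choosing $V_{h+1}$ means choosing the subspace $\pi^{-1}V_{h+1}/V_h$ of $\pi^{-1}V_h/V_h\cong k^r$. It must have dimension $w=r-d_{h+1}$, and must meet the $d_h$-dimensional subspace $V_{h-1}/V_h$ in dimension $u_h$. The number of such subspaces is
\begin{equation*}
q^{(d_h-u_h)(w-u_h)}\qb{d_h}{u_h}\qb{r-d_h}{w-u_h}.
\end{equation*}
The exponent is non-negative whenever this number is non-zero. Now apply Theorem~\ref{thm:orbits}.
\end{proof}

\begin{example}
Take $\lambda=(2,1)$ and $r=3$, and let $z=q^2+q+1$. The non-zero terms come from $d=(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$ and $(2,1)$, which contribute $1$, $z$, $z$, $z^2$ and $z^2-z$. At $q=2$ the sum is $106$. This agrees with Burnside's lemma for $\Z/4\Z\oplus\Z/2\Z$, which gives $(8^3+5\cdot4^3+2\cdot2^3)/8$.
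\end{example}

To keep track of the individual entries of a tuple, define the \emph{array} of a chain by
\begin{equation*}
a_{jh}=\min\{a\geq0\mid\pi^ae_j\in V_h\}\qquad(1\leq j\leq r,\ 1\leq h\leq N).
\end{equation*}

\begin{lemma}\label{lem:array}
\begin{enumerate}
\item For each $\I\in J_\lambda^r$ there is an array $a(\I)$, independent of $R$, such that the orbits in $M^*_\I$ correspond to the chains with array $a(\I)$ and $u_h\leq m_h$ for all $h$.
\item Fix $u$ and a set $\mathcal A$ of arrays. The number of chains with this $u$ and with array in $\mathcal A$ is a finite integer combination, independent of $R$, of numbers $n_\lambda(\I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite{DP}, the orbit $M_I^*$ has a representative whose coordinates are zero or powers of $\pi$, in a pattern depending only on $I$. So for $x\in M^*_I$, the numbers $\min\{a\mid\pi^ax\in\pi^hM\}$ depend only on $I$. They determine $I$ by Theorem~\ref{thm:barker}. This proves (1).

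By (1), the number of chains with array in $\mathcal A$ and $u_h\leq m_h$ for all $h$ is the sum of $n_\lambda(\I)$ over those $\I$ with $a(\I)\in\mathcal A$. Inclusion--exclusion over the vectors $m=u-\epsilon\geq0$, with $\epsilon\in\{0,1\}^N$, gives (2).
\end{proof}

\section{Profiles of chambers}\label{sec:profiles}
In this section and the next, $r=4$ and $E=K^4$, and congruences are modulo $4$. For $S\subset\{1,2,3,4\}$, let $E_S$ be the span and $e_S$ the exterior product of the $e_j$ with $j\in S$. We abbreviate $\{1,2\}$ to $12$, and so on. When we say that some data \emph{determine} other data, we mean that they do so by a rule not involving $R$. For a number of chambers, this means that the rule produces a polynomial in $q$ with integer coefficients.

A \emph{chamber} is a decreasing sequence $C=(C_i)_{i\in\Z}$ of lattices in $E$ with $C_i/C_{i+1}\cong k$ and $C_{i+4}=\pi C_i$. Put $\nu(y)=\max\{i\mid y\in C_i\}$. If $\nu(y)\not\equiv\nu(z)$, then $\nu(cy+c'z)=\min(\nu(cy),\nu(c'z))$ for all $c,c'\in K$. If $\nu(y)\equiv\nu(z)$, then $\nu(y-cz)>\nu(y)$ for some $c\in K$.

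For a subspace $U\subset E$, the set $\res U=\nu(U-\{0\})$ is a union of $\dim U$ congruence classes. Extend $\nu$ to the top exterior power of $U$ as follows. On a generator of the top exterior power of $U\cap C_n$, its value is the sum of the elements of $\res U$ in $[n,n+4)$, and $\nu(c\omega)=4v(c)+\nu(\omega)$. This does not depend on $n$. We have $\nu(y_1\wedge\dotsb\wedge y_l)=\sum\nu(y_i)$ when the $\nu(y_i)$ are pairwise incongruent.

For $y\notin U$, put $\nu_U(y)=\max\{i\mid y\in U+C_i\}$. The two properties of $\nu$ stated above hold for $\nu_U$ on $E/U$. If $\omega$ spans the top exterior power of $U$, then
\begin{equation}\label{eq:quot}
\begin{aligned}
\nu(\omega\wedge y)&=\nu(\omega)+\nu_U(y),\\
\res(U+Ky)&=\res U\sqcup(\nu_U(y)+4\Z).
\end{aligned}
\end{equation}
The \emph{profile} of $C$ is the integer vector $D(C)=(\nu(e_S))_S$. By (\ref{eq:quot}), it determines every $\res E_S$. Call $C$ \emph{aligned} if $\nu(e_1)\equiv\dotsb\equiv\nu(e_4)$.

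Fix $s\in\Z$. The \emph{$s$-panel} of $C$ is the set of chambers which agree with $C$ at all indices $i\not\equiv s+1$. Its members $C^x$ correspond to the $q+1$ points (one-dimensional subspaces) $x$ of $W=C_s/C_{s+2}$, through $x=C^x_{s+1}/C_{s+2}$. For a function $f$ on chambers, put
\begin{equation*}
(\Sigma_sf)(C)=\sum_x f(C^x).
\end{equation*}
Let $\bar U$ be the image of $U\cap C_s$ in $W$. In the chamber $C^x$, we have $s+1\in\res U$ if and only if $x\subset\bar U$, and $s\in\res U$ if and only if $\bar U\not\subset x$. The other classes in $\res U$ do not depend on $x$.

Write $w(S)=\dim\bar E_S$. This is the number of elements of $\{s,s+1\}$ in $\res E_S$. It is monotone in $S$, and grows by at most one when an element is added to $S$. Call $S$ \emph{marked} if $w(S)=1$, and call $\bar E_S$ its point.

If $S$ is unmarked, then $\nu(e_S)$ is constant on the panel. If $S$ is marked, it is constant except for an increase by one at $x=\bar E_S$. Hence the profile of any chamber of the panel determines a vector $D_0$ such that $D(C^x)=D_0+\sum_{\bar E_S=x}1_S$, where $1_S$ is a coordinate vector. For any function $\phi$ of integer vectors,
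\begin{equation}\label{eq:panel}
\sum_x\phi(D(C^x))=(q+1)\phi(D_0)+\sum_{\mathcal C}\Big(\phi\big(D_0+\textstyle\sum_{S\in\mathcal C}1_S\big)-\phi(D_0)\Big),
\end{equation}
where $\mathcal C$ runs over the classes of marked sets having the same point. It remains to find these classes. Call two distinct sets \emph{neighbours} if they have the form $T\cup\{i\}$ and $T\cup\{j\}$ with $i,j\notin T$.

\begin{lemma}\label{lem:neighbours}
Whether marked neighbours $T\cup\{i\}$ and $T\cup\{j\}$ have the same point is determined by the $\nu(e_S)$ with $S\subset T'=T\cup\{i,j\}$.
\end{lemma}
\begin{proof}
Nested marked sets have the same point, so the answer is yes if $T$ or $T'$ is marked. Otherwise $w(T)=0$ and $w(T')=2$. Multiply $e_i$ and $e_j$ by the powers of $\pi$ which bring their values under $\nu_{E_T}$ into $\{s,s+1\}$. Adding elements of $E_T$, we get vectors $y_i,y_j\in C_s$ which span the two points.

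The lattice $L=(E_{T'}\cap C_s)/(E_T\cap C_s)$ has rank two and maps onto $W$, so $L/\pi L=W$. The points are therefore distinct if and only if $y_i,y_j$ is a basis of $L$. This happens if and only if $\nu(e_T\wedge y_i\wedge y_j)=\nu(e_T)+2s+1$, which can be read from the given data.
\end{proof}

Call the panel \emph{exceptional} if $w(S)=0$ for all singletons and $w(S)=2$ for all triples. Then the marked sets are the six pairs. Each $\res E_{ij}$ has only one class besides those of $s$ and $s+1$, so the chambers of an exceptional panel are aligned.

\begin{lemma}\label{lem:ordinary}
In a panel which is not exceptional, the profile of any chamber determines which marked sets have the same point. Hence it determines the number of chambers in the panel with each given profile.
\end{lemma}
\begin{proof}
Consider the equivalence relation on marked sets generated by inclusion. Equivalent sets have the same point. From two distinct equivalence classes, choose $S$ and $S'$ with the smallest possible symmetric difference. Neither contains the other. By minimality, for $i\in S-S'$ and $j\in S'-S$,
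\begin{equation*}
w(S-\{i\})=w(S'-\{j\})=0,\qquad w(S\cup\{j\})=w(S'\cup\{i\})=2.
\end{equation*}
Suppose that $S-S'=\{i\}$ and that $S'-S$ has distinct elements $j,j'$. Then $(S\cup\{j\})-\{i\}$ has $w\geq1$ and is contained in $S'-\{j'\}$, a contradiction. The same holds with $S$ and $S'$ exchanged.

If both differences have at least two elements, then $S$ and $S'$ are complementary pairs, and the display says that the panel is exceptional. So $S$ and $S'$ are neighbours, and Lemma~\ref{lem:neighbours} applies.
\end{proof}

These lemmas hold equally for profiles taken with respect to any other basis of $E$.

\section{Orbits of quadruples}
In an exceptional panel, the profile need not reveal whether $\bar E_{12}=\bar E_{34}$. We therefore introduce a second family of invariants. It records more about the position of $A=E_{12}$ and $B=E_{34}$, but omits part of the profile.

The \emph{partial profile} consists of the $\nu(e_S)$ with $S\neq14,24,124$. It determines $\res E_S$ for these $S$. For $n\in\Z$, put
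\begin{equation*}
\rho_n=\min\{\nu_A(y)\mid y\in B\cap C_n\}=\max\{m\mid B\cap C_n\subset A+C_m\}.
\end{equation*}
Then $\rho_n\geq n$ and $\rho_{n+4}=\rho_n+4$. The \emph{modified profile} $D'(C)$ consists of the partial profile and the sequence $\rho$.

\begin{lemma}\label{lem:rho}
\begin{enumerate}
\item The vectors of $L=B\cap C_n$ with $\nu_A>\rho_n$ form a maximal sublattice $L^\circ$. The minimum of $\nu_A$ on $L^\circ$ is determined by $n$, $\rho_n$ and the partial profile.
\item If $\rho_n<\rho_{n+1}$, then $n$, $\rho_n$ and the partial profile determine $\rho$.
\item If $\res A\neq\res B$, then the partial profile determines $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $y\in L$ with $\nu_A(y)=\rho_n$ and extend it to a basis $y,y'$. Subtracting multiples of $y$ from $y'$, we may assume that $\nu_A(y')\not\equiv\rho_n$. Then $L^\circ=R\pi y+Ry'$, and the minimum in question is $\min(\rho_n+4,\nu_A(y'))$.

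Write $y\wedge y'=ce_{34}$. The number $4v(c)+\nu(e_{34})$ is the sum of the elements of $\res B$ in $[n,n+4)$, so $v(c)$ is determined. So is $\nu_A(y')$, because
\begin{equation*}
\nu(e_{12})+\rho_n+\nu_A(y')=4v(c)+\nu(e_{1234}).
\end{equation*}
This proves (1).

In (2) we have $B\cap C_{n+1}=L^\circ$. Every $B\cap C_i$ is a multiple of $L$ or $L^\circ$, in a way determined by $\res B$. For (3), take $n\in\res B-\res A$. A vector $y\in B$ with $\nu(y)=n$ has $\nu_A(y)=n$. Thus $\rho_n=n<\rho_{n+1}$, and (2) applies.
\end{proof}

We now consider functions on chambers which are defined for all $R$ at once. Let $\mathcal G$ consist of the functions $\phi(D(C))$, where $\phi$ assigns to each integer vector a polynomial in $q$ with integer coefficients independent of $R$. Let $\mathcal E$ consist of the functions which have the analogous form $\phi(D'(C))$ on aligned chambers and vanish on all other chambers. Let $\mathcal F$ be the sum of $\mathcal G$ and the images of $\mathcal E$ under all permutations of $e_1,\dotsc,e_4$.

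\begin{lemma}\label{lem:E}
We have $\Sigma_s\mathcal E\subset\mathcal E+\mathcal G$.
\end{lemma}
\begin{proof}
Let $f\in\mathcal E$. When all singletons are marked, write $P_j=\bar E_j$. A panel containing an aligned chamber is of one of three kinds:
\begin{enumerate}
\item its chambers are aligned, and no singleton is marked;
\item all singletons are marked, and the $P_j$ are all equal;
\item all singletons are marked, and the $P_j$ are not all equal.
\end{enumerate}
Panels of the first two kinds consist of aligned chambers. They can be recognized from the partial profile, by Lemma~\ref{lem:neighbours} applied to the equalities $P_1=P_2$, $P_1=P_3$ and $P_3=P_4$. Panels of the third kind can be recognized from the profile. So it suffices to show that $(\Sigma_sf)(C)$ is determined by $D'(C)$ for the first two kinds, and by $D(C)$ for the third.

\emph{The first kind.} The vectors $b\in e_4+Ke_3$ with $\nu(b)\not\equiv\nu(e_3)$ all have $\nu(b)=n$, where $n=\nu(e_{34})-\nu(e_3)$. They form a coset of $Ke_3\cap C_n$ which generates $B\cap C_n$. We may therefore choose such a $b$ with $\nu_A(b)=\rho_n$.

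The profile of $C$ in the basis $(e_1,e_2,e_3,b)$ is determined by $D'(C)$. Indeed $e_3\wedge b=e_{34}$, and the entries which do not occur in the partial profile are
\begin{equation*}
\nu(b)=n,\qquad\nu(e_i\wedge b)=\nu(e_i)+n\ \ (i=1,2),\qquad\nu(e_{12}\wedge b)=\nu(e_{12})+\rho_n.
\end{equation*}
In the new basis $C$ is not aligned, so the panel is not exceptional. By Lemma~\ref{lem:ordinary}, $D'(C)$ determines the number of chambers $C^x$ with each profile in the new basis.

Since no singleton is marked, every $C^x$ has the same values $\nu(e_j)$ and satisfies $\nu(b)\not\equiv\nu(e_3)$. Each $B\cap C^x_i$ is therefore spanned by known multiples of $e_3$ and $b$. It follows that the new profile of $C^x$, together with $\nu(e_4)$, determines $D'(C^x)$. Thus $D'(C)$ determines $(\Sigma_sf)(C)$.

\emph{The second kind.} Every marked set has the same point $P$. The partial profile of $C$ thus determines that of $C^P$, and the common partial profile of the other $q$ chambers. We must follow $\rho$ across the panel.

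(a) If $\dim\bar A\neq\dim\bar B$, then Lemma~\ref{lem:rho}(3) applies to each $C^x$.

(b) Suppose that $\bar A=\bar B=P$. For $x=P$ we have $B\cap C^x_{s+1}=B\cap C_s$ and $A+C^x_{s+1}=A+C_{s+2}$. For $x\neq P$ we have $B\cap C^x_{s+1}=B\cap C_{s+2}$ and $A+C^x_{s+1}=A+C_s$. So for every $x$, knowing $\rho$ is equivalent to knowing which inclusions $B\cap C_n\subset A+C_m$ hold with $n,m\not\equiv s+1$. These do not depend on $x$.

(c) Suppose that $\bar A=\bar B=W$. Then $A+C_s=A+C_{s+2}$, so $\nu_A$ does not depend on $x$. Put $L=B\cap C_s$. Then $B\cap C_{s+2}=\pi L$, and the $B\cap C^x_{s+1}$ are the maximal sublattices of $L$. Hence $\rho_s$ and $\rho_{s+2}=\rho_{s+3}=\rho_s+4$ are constant on the panel. Moreover $\rho_{s+1}=\rho_s$ except at the point $x_0=L^\circ/\pi L$, where $\rho_{s+1}$ is given by Lemma~\ref{lem:rho}(1). If $e_3$ is scaled to lie in $C_s-C_{s+2}$, then $x_0=P$ if and only if $\nu_A(e_3)>\rho_s$. By (\ref{eq:quot}), this is determined by $D'(C)$.

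\emph{The third kind.} The aligned chambers are the $C^x$ with $x\notin\{P_1,\dotsc,P_4\}$. The point of every marked set is one of the $P_j$, so these chambers all have profile $D_0$. Their number is determined by Lemma~\ref{lem:neighbours}. It remains to find their sequences $\rho$ from $D(C)$.

(a) If $\dim\bar A\neq\dim\bar B$, use Lemma~\ref{lem:rho}(3).

(b) If $\bar A$ and $\bar B$ are points, they are distinct, so $B\cap C_s\not\subset A+C_{s+2}$. For $x\neq\bar A,\bar B$ we have $A+C^x_{s+1}=A+C_s$ and $B\cap C^x_{s+1}=B\cap C_{s+2}$. Hence $\rho_s=s+1<\rho_{s+1}$, and Lemma~\ref{lem:rho}(2) applies.

(c) Suppose that $\bar A=\bar B=W$. As before, it suffices to find $\rho_s$ and to decide whether $x_0$ is one of the $P_j$. Let $\rho_s'$ and $x_0'$ be defined like $\rho_s$ and $x_0$, with $A$ and $B$ exchanged. For $m\geq s+2$, the lattices
\begin{equation*}
B\cap C_s\cap(A+C_m)\quad\text{and}\quad A\cap C_s\cap(B+C_m)
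\end{equation*}
have the same image in $W$. By Nakayama's lemma, this image is $W$ if and only if $m\leq\rho_s$, and likewise if and only if $m\leq\rho'_s$. For $m=\rho_s+1$ the image is both $x_0$ and $x_0'$. Thus $\rho_s=\rho'_s$ and $x_0=x_0'$.

Scale each $e_j$ to lie in $C_s-C_{s+2}$. The four numbers
\begin{equation*}
\nu_B(e_1),\quad\nu_B(e_2),\quad\nu_A(e_3),\quad\nu_A(e_4)
\end{equation*}
are determined by $D(C)$. The $j$th of them exceeds $\rho_s$ if $P_j=x_0$, and equals $\rho_s$ otherwise. Since the $P_j$ are not all equal, $\rho_s$ is their minimum, and $x_0$ is one of the $P_j$ exactly when the four numbers are not all equal.
\end{proof}

\begin{lemma}\label{lem:G}
We have $\Sigma_s\mathcal G\subset\mathcal F$.
\end{lemma}
\begin{proof}
Let $f=\phi(D(C))$. On panels which are not exceptional, Lemma~\ref{lem:ordinary} shows that the profile determines $\Sigma_sf$.

On an exceptional panel, evaluate the right side of (\ref{eq:panel}) using only the equalities of points generated by those between neighbours. The result is determined by the profile. The only equalities missed are those where two complementary pairs have the same point and no other pair has that point, since every other pair is a neighbour of both.

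Let $Z$ be the set of chambers $C^x$, in exceptional $s$-panels, for which $12$ and $34$ are precisely the marked sets with point $x$. By (\ref{eq:panel}), the correction needed for these two pairs is $\Sigma_s g$, where $g$ vanishes outside $Z$ and is given on $Z$ by
\begin{equation*}
g=\phi(D)-\phi(D-1_{12})-\phi(D-1_{34})+\phi(D-1_{12}-1_{34}).
\end{equation*}
The corrections for the other two complementary pairs are obtained by permuting indices, and the three corrections add. By Lemma~\ref{lem:E}, it now suffices to show that $g\in\mathcal E$. For this we show that the partial profile of an aligned chamber determines whether it lies in $Z$, and in that case determines its profile.

Rescale the $e_j$ so that all $\nu(e_j)$ equal some $a$. This changes the profile by known amounts. Let $H$ be a hyperplane with $a\notin\res H$. After a further rescaling by units, $e_j=e_1+y_j$ with $y_j\in H$ and $y_1=0$. Then
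\begin{equation*}
\nu(e_{ij})=a+\delta_{ij},\qquad\text{where }\delta_{ij}=\nu(y_i-y_j)\not\equiv a.
\end{equation*}
The chamber lies in $Z$ if and only if $\delta_{12}\equiv\delta_{34}\equiv s+1$ and the other four $\delta_{ij}$ are congruent to $s$. By the ultrametric inequality, this is equivalent to
\begin{equation*}
\delta_{12}\equiv\delta_{34}\equiv s+1,\qquad\delta_{13}\equiv s,\qquad\delta_{13}<\min(\delta_{12},\delta_{34}).
\end{equation*}
When these conditions hold, $\delta_{14}=\delta_{24}=\delta_{13}$ and $\nu(e_{124})=\nu(e_1\wedge y_2\wedge y_4)=a+\delta_{12}+\delta_{13}$. These give the three missing entries of the profile.
\end{proof}

\begin{theorem}\label{thm:four}
For $r=4$, the number of chains with a given type and a given array is a polynomial in $q$ with integer coefficients independent of $R$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:E} and~\ref{lem:G}, $\mathcal F$ is stable under every $\Sigma_s$. It is also stable under multiplication by the indicator function of any condition on $\nu(e_1),\dotsc,\nu(e_4)$. We express the number of chains through these operations.

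We may assume that $u_N=d_N$ and $0\leq d_h\leq4$, since otherwise there are no chains. Let $C^{(0)}$ be the chamber with $C^{(0)}_0=R^4$ and $\nu(e_j)=j-1$. It is not aligned, and its profile does not depend on $R$. Put $i_0=0$. Consider sequences of chambers $C^{(1)},\dotsc,C^{(N)}$ such that
\begin{equation*}
C^{(h)}_{i_{h-1}}=C^{(h-1)}_{i_{h-1}}\qquad(1\leq h\leq N).
\end{equation*}
The lattices $V_h=C^{(h)}_{i_h}$ form a chain with the given $d$. Each such chain comes from exactly $b(q)=\prod_h[d_h]!\,[4-d_h]!$ sequences, where $[n]!$ is the number of complete flags in $k^n$.

Prescribing the numbers $a_{jh}$ for a fixed $h$ is a condition on the values $\nu(e_j)$ in $C^{(h)}$. Let $\psi_h$ denote multiplication by its indicator function.

The chambers $C^{(h-1)}$ and $C^{(h)}$ define two complete flags in $\pi^{-1}V_{h-1}/V_{h-1}$. For $h\geq2$, the first flag contains $V_{h-2}/V_{h-1}$ and the second contains $\pi^{-1}V_h/V_{h-1}$. So prescribing $u_{h-1}$ restricts the relative position of the flags to a subset of $S_4$ independent of $R$. For $h=1$, all positions are allowed. By the Bruhat decomposition, summation over the flags in a given relative position is a product of operators $\Sigma_s-1$, indexed by a reduced word. Hence the operator $T_h$ which sums over the allowed $C^{(h)}$, given $C^{(h-1)}$, preserves $\mathcal F$.

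Thus $b(q)$ times the number of chains is
\begin{equation*}
(T_1\psi_1T_2\psi_2\dotsm T_N\psi_N1)(C^{(0)}),
\end{equation*}
which is a polynomial in $q$ with integer coefficients independent of $R$. Divide it by the monic polynomial $b$. The remainder divided by $b$ takes an integer value at every prime and tends to zero, so the remainder vanishes.
\end{proof}

\section{Orbits of quintuples}
Now let $r=5$ and $\Lambda=R^5$. We first describe a class of lattice walks whose numbers can be recovered from the $n_\lambda(\I)$, and then use these walks to compute in a projective plane.

Say that a lattice \emph{sees} $j$ if it contains $\pi^{-1}e_j$. A \emph{program} is a finite list of moves. A \emph{run} of the program starts with the current lattice $Y=\Lambda$, and at each move chooses a lattice $Y'\supset\Lambda$. There are three kinds of move of size $l$, where $1\leq l\leq4$:
\begin{itemize}
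\item a \emph{down move} chooses $\pi Y\subset Y'\subset Y$ with $\dim Y/Y'=l$, and replaces $Y$ by $Y'$;
\item an \emph{up move} chooses $Y\subset Y'\subset\pi^{-1}Y$ with $\dim Y'/Y=l$, and replaces $Y$ by $Y'$;
\item a \emph{test} chooses $Y'$ as in an up move, but keeps $Y$ as the current lattice.
\end{itemize}
Each move may also impose a condition on the set of indices seen by $Y'$. The program is \emph{balanced} if its up moves and its down moves have the same total size.

\begin{lemma}\label{lem:program}
The number of runs of a balanced program is a finite integer combination, independent of $R$, of numbers $n_\lambda(I_1,\dotsc,I_5)$.
\end{lemma}
\begin{proof}
We record a run as a chain beginning with $V_0=\Lambda$. Before each move, the last lattice recorded is $\pi^cY$, where $c$ counts the up moves and tests made so far. The move appends lattices as follows:
\begin{equation*}
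\begin{array}{l|l|l}
\text{move}&\text{lattices appended}&\text{successive colengths}\\\hline
\text{down}&\pi^cY',\ \pi^cY'&l,\ 0\\
\text{up}&\pi^{c+1}Y',\ \pi^{c+1}Y'&5-l,\ 0\\
\text{test}&\pi^{c+1}Y',\ \pi^{c+1}Y,\ \pi^{c+1}Y&5-l,\ l,\ 0
\end{array}
\end{equation*}
Let $\delta=(\delta_1,\dotsc,\delta_N)$ be the resulting list of colengths. Let $c$ now denote the total number of up moves and tests. Since the program is balanced, $\sum\delta_h=5c$. The conditions that each $Y'$ contain $\Lambda$ and see the required indices are conditions on the array of the chain. They imply that $V_N\supset\pi^c\Lambda$.

For a chain with $d=\delta$, the inclusion $\pi V_{h-1}\subset V_{h+1}$ is automatic when $\delta_h=0$ or $\delta_{h+1}=0$. In the remaining case $h$ is the first step of a test. There the inclusion is equivalent to $V_{h+1}=\pi V_{h-1}$, by comparison of colengths. By (\ref{eq:tight}), runs therefore correspond bijectively to chains with $d=u=\delta$ which satisfy the array conditions.

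The condition $d=\delta$ is redundant. Indeed, $u=\delta$ gives $d_h\geq\delta_h$ for all $h$, while $V_N\supset\pi^c\Lambda$ gives $\sum d_h\leq5c=\sum\delta_h$. So Lemma~\ref{lem:array}(2) applies.
\end{proof}

For $F\in\Z[a,b]$, put
\begin{equation*}
Z_F(q)=\#\{(a,b)\in k^2\mid F(a,b)=0,\ ab(a-1)(b-1)(a-b)\neq0\}.
\end{equation*}

\begin{theorem}\label{thm:curves}
For every $F\in\Z[a,b]$ there is an integer $n\geq0$ such that $q^n(q-1)^4Z_F(q)$ is a finite integer combination of numbers $n_\lambda(I_1,\dotsc,I_5)$. Neither $n$ nor the combination depends on $R$.
\end{theorem}
\begin{proof}
We construct a balanced program with this number of runs.

\emph{Step 1: five points in a plane.} Begin with an up move of size $2$ to a lattice $Y_0$ which sees no index. The vectors $\pi^{-1}e_j$ define points $P_j$ in the projective plane of $X=\pi^{-1}\Lambda/Y_0\cong k^3$.

For each $i$, make a test of size $1$ which sees exactly $i$. Its lattice must be $Y_0+R\pi^{-1}e_i$, so these tests can be passed, uniquely, if and only if the $P_j$ are distinct. Next, for each pair $\{i,j\}$, make a test of size $2$ which sees exactly $i$ and $j$. These can be passed, uniquely, if and only if no three of the points are collinear.

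Choose affine coordinates $(x,y)$ in which $P_1$ and $P_2$ are the horizontal and vertical directions, $P_3=(0,0)$ and $P_4=(1,1)$. The point $P_5$ is specified by the slopes $a$ of $P_3P_5$ and $b$ of $P_4P_5$. The pairs which occur are those with $ab(a-1)(b-1)(a-b)\neq0$. Each comes from $(q-1)^4$ lattices $Y_0$, obtained by rescaling the five vectors modulo a common scalar.

\emph{Step 2: a first line.} The space $\Omega=\pi^{-1}Y_0/Y_0$ has dimension five and contains $X$. Say that a lattice $Y$ between $Y_0$ and $\pi^{-1}Y_0$ \emph{represents} the subspace $(Y/Y_0)\cap X$ if $Y/Y_0+X=\Omega$. In that case $\pi Y+\Lambda=Y_0$.

Make an up move of size $4$ which sees exactly $1$ and $3$. This chooses a hyperplane of $\Omega$ meeting $X$ in the line $P_1P_3$. There are $q^2$ choices, each representing that line.

\emph{Step 3: perspectivities.} Let $\{i,i'\}=\{1,2\}$, and suppose that the current lattice $Y$ represents a line $\ell$ through $P_i$ but not through $P_{i'}$. Let $S$ be a pair in $\{3,4,5\}$, and let $\ell_S$ be the line joining the corresponding points. Make three moves:
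\begin{enumerate}
\item a down move of size $1$;
\item a test of size $1$ which sees exactly $S$;
\item an up move of size $1$ which sees $i'$.
\end{enumerate}
The lattice $Y'$ chosen in (1) contains $\pi Y+\Lambda=Y_0$, so it corresponds to a hyperplane of $Y/Y_0$. If this hyperplane contains $\ell$, then $Y'$ sees $i$ and the test fails. Otherwise $Y'$ represents a point $Q$ of $\ell$, and each point arises from $q^2$ choices.

Such a $Y'$ does not see both elements of $S$. The lattice in (2) must therefore be $Y'+\sum_{j\in S}R\pi^{-1}e_j$. It has the required size and sees exactly $S$ if and only if $Q=\ell\cap\ell_S$.

The lattice in (3) is then $Y'+R\pi^{-1}e_{i'}$, which represents the line $QP_{i'}$. This line does not pass through $P_i$, because $Q\neq P_i$ and $\ell\neq P_1P_2$. So the three moves can be made in exactly $q^2$ ways, and always replace $\ell$ by the line joining $\ell\cap\ell_S$ to $P_{i'}$.

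\emph{Step 4: arithmetic.} Label the horizontal line $y=z$ by $z$. Apply Step~3 with $S=34$, and then with $S=35$ or $S=45$. The label changes by
\begin{equation*}
\sigma(z)=az\qquad\text{or}\qquad\tau(z)=1+b(z-1),
\end{equation*}
respectively. Using the two sets in the opposite order gives $\sigma^{-1}$ or $\tau^{-1}$. The commutator $\sigma\tau\sigma^{-1}\tau^{-1}$ is translation by $(a-1)(1-b)$. Its conjugate by $\sigma^i\tau^j$ is translation by $a^ib^j(a-1)(1-b)$. Hence some word in $\sigma^{\pm1}$ and $\tau^{\pm1}$, depending only on $F$, is translation by $(a-1)(1-b)F(a,b)$.

Carry out this word, starting from the line $P_1P_3$, whose label is $0$. Require in addition that the last up move see $3$. This holds if and only if $F(a,b)=0$.

Finish with down moves of sizes $4$ and $2$, which necessarily lead to $Y_0$ and then to $\Lambda$. The program is balanced. If Step~3 is used $t$ times, it has $q^{2t+2}(q-1)^4Z_F(q)$ runs. Now apply Lemma~\ref{lem:program}.
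\end{proof}

A function of the prime $p$ is \emph{polynomial on residue classes} if, for some modulus, it agrees with a polynomial at all but finitely many primes in each residue class. Finite linear combinations of such functions have the same property. We can now collect our results.

\begin{theorem}[Main theorem]\label{thm:main}
Let $R$ be a discrete valuation ring with finite residue field of order $q$, and let $r\geq1$.
\begin{enumerate}
\item For all $\lambda$ and $\I\in J_\lambda^r$, the cardinality of each $G$-orbit in $M^*_\I$ is a monic polynomial in $q$ with integer coefficients.
\item If $r\leq4$, then for all $\lambda$, $\I\in J_\lambda^r$ and $\beta$, the number of $G$-orbits in $M^*_\I$ of cardinality $\beta(q)$ is a polynomial in $q$ with integer coefficients independent of $R$. The same is true of $n_\lambda(\I)$.
\item If $r\geq5$, there exist $\lambda$ and $\I\in J_\lambda^r$ such that, for $R=\Z_p$, the number $n_\lambda(\I)$ is not polynomial on residue classes. In particular, both assertions of \textup{(2)} fail.
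\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Theorem~\ref{thm:orbits}. Appending a zero entry to tuples changes neither the number of orbits nor their types. So it suffices to prove (2) for $r=4$ and (3) for $r=5$.

For (2), use Lemma~\ref{lem:array}(1) and sum the polynomials of Theorem~\ref{thm:four} over the types with $u_h\leq m_h$ for all $h$ and $\alpha_{d,u}=\beta$. Dropping the last condition gives $n_\lambda(\I)$.

For (3), take $F=a^3-2$. For odd $p$, the number $Z_F(p)$ is $p-3$ times the number of cube roots of $2$ modulo $p$. For any modulus $m$, the polynomial $a^3-2$ is irreducible over the $m$th cyclotomic field, since that field is abelian over $\mathbf Q$. By Chebotarev's theorem, $Z_F(p)$ is zero for infinitely many primes $p\equiv1\pmod m$, and non-zero for infinitely many others. So $p^n(p-1)^4Z_F(p)$ is not polynomial on residue classes. The same must then be true of one of the finitely many numbers $n_\lambda(\I)$ supplied by Theorem~\ref{thm:curves}. Finally, that $n_\lambda(\I)$ is the sum, over finitely many $\beta$, of the numbers of orbits of cardinality $\beta$. These cannot all be polynomials.
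\end{proof}

\end{document}
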